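# Integrable Fractional Modified Korteweg-de Vries and Sinh-Gordon Equations with Nondecaying Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable fractional modified Korteweg-de Vries (fmKdV) and sinh-Gordon (fsinhG) equations are defined by an expansion in squared Jost eigenfunctions, which requires the solution to vanish at infinity. For the defocusing equations this requirement is removed. The equations and their Lax pairs are written in a closed form that applies to any bounded smooth function and agrees with the original definition on the Schwartz class. The fmKdV equation, its hierarchy, and fsinhG with $1/2<\epsilon<1$ are then proved globally well posed for all real data with bounded derivatives of every order. No smallness, periodicity, or spectral assumption is made, and each derivative of the solution grows more slowly than any power of time. The speeds of periodic waves, solitons on a background, and kinks are given by one formula, which also shows that the threshold $\epsilon=1/2$ for fsinhG is sharp.

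## 1. Introduction

Waves in multi-scale media often obey dispersion laws with non-integer exponents. Many waves of interest, such as wave trains, bores, and fronts between two uniform states, are not localized. A model of fractional dispersion should therefore accept data that do not decay.

Ablowitz, Been, and Carr showed that fractional dispersion is compatible with integrability [1]. In [2] they used a scalar reduction of the Ablowitz-Kaup-Newell-Segur (AKNS) system [3] to construct fractional mKdV, sine-Gordon, and sinh-Gordon equations with decaying data. They also found one-soliton solutions whose speed is a power of the amplitude. Their defocusing equations belong to the family
$$q_t+\mathcal L^s q_x=0,\qquad \mathcal Lh=-h_{xx}+4q^2h+4q_x\int_{-\infty}^x qh\,dy. \tag{1}$$
For $0<\epsilon<1$, fsinhG is the case $s=\epsilon-1$, and fmKdV is the case $s=1+\epsilon$ with time reversed. Multi-solitons and higher-order and mixed hierarchies followed [4–6], again with decay. Decay enters the definition itself, because $\mathcal L^s$ is built from Jost solutions.

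Much more is known for local equations. Kotani constructed KdV flows for a class containing smooth almost periodic data [7], and bounded KdV solutions are unique [8]. Recent work treats nondecaying data for KdV and its hierarchy [9, 10] and for the cubic Schrödinger equation [11, 12], and almost periodic solutions of defocusing mKdV [13]. On the lattice, Ong and Remling defined Toda flows generated by non-polynomial functions [14]. These results do not cover (1), whose dispersion relation is unbounded or singular and has a branch point. We know of no earlier definition of (1) for general bounded data.

In this article, we give such a definition, equation (13) below, and solve the Cauchy problem. Put $\|q\|_j=\max_{i\le j}\sup_x|\partial_x^iq|$, and let $C_b^\infty$ be the space of real functions for which all these norms are finite. A *solution* is a real function that satisfies the equation pointwise and whose $x$-derivatives of every order are continuous and bounded on $\mathbb R\times I$, for each compact time interval $I$.

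**Main result.** *Let $s>-1/2$ be a non-integer and let $q_0\in C_b^\infty$.*

1. *There is a solution with $q(\cdot,0)=q_0$ for all $t\in\mathbb R$. It is unique on every time interval containing $0$.*
2. *For every $j\ge0$ and $\gamma>0$,*
$$\|q(\cdot,t)\|_j\le C(1+|t|)^\gamma, \tag{2}$$
*where $C$ depends only on $s,j,\gamma$ and a bound for finitely many derivatives of $q_0$.*
3. *The solution depends continuously on $q_0$ in $C_b^\infty$. The flow preserves spatial periods, Bohr almost periodicity in $x$, limits at $x=\pm\infty$, and the AKNS spectrum.*

We also find exact traveling waves and use them to show that the result fails for $-1<s\le-1/2$.

Several tools are borrowed. The definition applies Balakrishnan's formula for fractional powers [15] to the diagonal Green's function. Flows generated by that function were used as approximations by Killip and Vişan and by Harrop-Griffiths, Killip, and Vişan [16, 17]. We also use generalized reflection coefficients [18], Kotani's contours that approach the spectrum at a polynomial rate [7], and the principle of Lundina and Marchenko that absence of reflection bounds a potential [19]. The main new steps are a transport inequality for the transmission coefficient off the spectrum, and a uniqueness argument that removes the branch cut of the fractional Lax pair.

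## 2. AKNS Scattering System without Decay

Below, $C$ and $c$ are positive constants. The letter $A$ stands for a quantity $C(1+\|q\|_m)^p$ with $C,m,p$ independent of $q$. All three may change from line to line, and may depend on $s$, the order of an expansion, and the aperture of a sector.

### 2.1 AKNS Scattering Problem

With the usual eigenvalue $k$ replaced by $z=-2ik$, the defocusing scattering problem is
$$\mathbf v_x=U\mathbf v,\quad U=\tfrac z2\sigma_3+q\sigma_1,\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{3}$$
We also put $J=\sigma_3\sigma_1$. This is a self-adjoint Dirac problem in $k$, in the limit point case at both ends [20]. Thus for $\delta=\operatorname{Re}z>0$ there are Weyl solutions $\phi\in L^2(-\infty,0)$ and $\psi\in L^2(0,\infty)$, unique up to scalar factors.

Every solution satisfies $(\mathbf v^*\sigma_3\mathbf v)_x=\delta|\mathbf v|^2$. Hence
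$$e_-:=|\phi_1|^2-|\phi_2|^2=\delta\int_{-\infty}^x|\phi|^2dy,\qquad e_+:=|\psi_2|^2-|\psi_1|^2=\delta\int_x^\infty|\psi|^2dy. \tag{4}$$
The Weyl functions $f_-=\phi_2/\phi_1$ and $f_+=\psi_1/\psi_2$ therefore satisfy $|f_\pm|<1$. They are holomorphic in $z$, with $f_\pm(\bar z)=\overline{f_\pm(z)}$. Define $F(z)=f_-(z)$ for $\operatorname{Re}z>0$ and $F(z)=f_+(-z)$ for $\operatorname{Re}z<0$. In both half planes,
$$F_x=-zF+q(1-F^2). \tag{5}$$

The function $F$ is the only solution of (5) with $|F|\le1$ on the whole line. Indeed, for $\operatorname{Re}z>0$ such a solution is $v_2/v_1$ for a solution of (3) with $\mathbf v^*\sigma_3\mathbf v\ge0$. Then $\delta\int_{-\infty}^x|\mathbf v|^2\le(\mathbf v^*\sigma_3\mathbf v)(x)$, so $\mathbf v$ is a multiple of $\phi$. The reflection $(F(x),q(x),z)\mapsto(-F(-x),q(-x),-z)$ handles $\operatorname{Re}z<0$.

We say that a sequence of potentials *converges locally* if it is bounded in $C_b^\infty$ and converges uniformly on compact sets. All derivatives then converge in the same way. By the Arzelà-Ascoli theorem and the uniqueness just proved, $F$ is continuous under local convergence.

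### 2.2 Expansion of the Weyl Functions

Equation (5) has the formal solution $\sum_{j\ge1}c_jz^{-j}$, where
$$c_1=q,\qquad c_{j+1}=-\partial_xc_j-q\sum_{i+l=j}c_ic_l. \tag{6}$$
We need this expansion very close to the spectrum; compare [7, 9] for Schrödinger operators. Let $P=\sum_{j=1}^Kc_jz^{-j}$ and $\delta=|\operatorname{Re}z|$. We claim that, for a suitable $A$,
$$|F-P|\le A\delta^{-1}|z|^{-K}\quad\text{if}\quad |z|\ge A\ \text{ and }\ \min(\delta,\delta^2)|z|^K\ge A. \tag{7}$$

By reflection we may take $\operatorname{Re}z>0$. The residual $E=P_x+zP-q(1-P^2)$ is $O(|z|^{-K})$, with a constant of the form $A$. So the hypotheses can be arranged to give
$$|P|\le\tfrac12,\qquad \|E\|_0\le\delta/12,\qquad 72\|q\|_0\|E\|_0\le\delta^2.$$
Differentiating $|P|^2$ gives
$$2q\operatorname{Re}P=-\partial_x\log(1-|P|^2)+\frac{2\delta|P|^2-2\operatorname{Re}(\bar PE)}{1-|P|^2}.$$
Consequently $\int_y^x\operatorname{Re}(z+2qP)\ge\delta(x-y)/2-\log(4/3)$ for $y<x$.

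Now $P+g$ solves (5) if
$$g(x)=-\int_{-\infty}^x e^{-\int_y^x(z+2qP)}\,(qg^2+E)(y)\,dy.$$
The integral operator has norm at most $3/\delta$ on bounded functions. The right side is therefore a contraction on the ball $\|g\|_0\le6\|E\|_0/\delta$. Its fixed point satisfies $|P+g|\le1$, so $P+g=F$. This proves (7).

### 2.3 Squared Eigenfunctions

For $\operatorname{Re}z>0$ define
$$\Psi=\begin{pmatrix}1&f_+\\f_-&1\end{pmatrix},\qquad G=\Psi\sigma_3\Psi^{-1}=Z\sigma_3+X\sigma_1+YJ,$$
$$X=\frac{f_--f_+}{1-f_+f_-},\qquad Y=-\frac{f_-+f_+}{1-f_+f_-},\qquad Z=\frac{1+f_+f_-}{1-f_+f_-}.$$
We have $G_x=[U,G]$ and $G^2=I$. At $z=\lambda$ these relations read
$$X_x=\lambda Y,\quad Y_x=\lambda X-2qZ,\quad Z_x=-2qY,\quad X^2-Y^2+Z^2=1. \tag{8}$$

For real $\lambda>0$ these functions have an elementary description. The equations
$$\mp\partial_x\theta_\pm+\lambda\sinh\theta_\pm=2q \tag{9}$$
have global solutions with $\lambda|\sinh\theta_\pm|\le2\|q\|_0$, since this interval is invariant in the appropriate direction of $x$. By Section 2.1, $f_\pm=\mp\tanh(\theta_\pm/2)$, and so the bounded solutions of (9) are unique. We obtain
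$$X=\tanh\frac{\theta_++\theta_-}2,\qquad Y=\frac{\sinh\frac12(\theta_+-\theta_-)}{\cosh\frac12(\theta_++\theta_-)}. \tag{10}$$
In particular $|X|\le1$, $|Y|\le2\|q\|_0/\lambda$, and $1-|f_\pm|\ge\lambda/(2\lambda+2\|q\|_0)$.

In any sector $|\arg\lambda|\le\vartheta<\pi/2$, the Schwarz-Pick lemma gives $1-|f_\pm(\lambda)|\ge c(1-|f_\pm(|\lambda|)|)$. Hence in such a sector
$$|G(\lambda)|+|\Psi(\lambda)^{-1}|\le C(1+\|q\|_0/|\lambda|). \tag{11}$$
By (7), $f_-(\lambda)\sim\sum c_j\lambda^{-j}$ and $f_+(\lambda)\sim\sum c_j(-\lambda)^{-j}$ there. It follows that
$$(\lambda X,Y,Z)\sim\sum_{j\ge0}(X_j,Y_j,Z_j)\lambda^{-2j}, \tag{12}$$
with coefficients that are differential polynomials in $q$. For example,
$$Y_0=0,\qquad Y_1=2q_x,\qquad Y_2=2(q_{xxx}-6q^2q_x).$$

The remainder after the term $j=N$ is at most $A|\lambda|^{-2N-2}$ for $|\lambda|\ge1$. To see this, use (7) for $|\lambda|\ge A$ and (11) for $1\le|\lambda|\le A$. The same bound holds for each $x$-derivative of the remainder. Indeed, (8) expresses derivatives of $(\lambda X,Y,Z)$ linearly in $(\lambda X,Y,Z)$, with coefficients polynomial in $\lambda^2$ and in derivatives of $q$.

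### 2.4 The Fractional Equations

Let $n\ge0$ be the integer with $n-1<s<n$. We define equation (1) to mean
$$q_t=\mathcal F[q]:=\int_0^\infty\Big(Y(x,\lambda)-\sum_{j=1}^nY_j\lambda^{-2j}\Big)d\mu(\lambda),\qquad d\mu=\frac{\sin\pi s}{\pi}\lambda^{2s+1}d\lambda. \tag{13}$$
By (11) and (12), the integrand and each of its $x$-derivatives are bounded by $Aw(\lambda)$, where
$$w(\lambda)=\lambda^{-\max(1,2n)}\quad(\lambda\le1),\qquad w(\lambda)=\lambda^{-2n-2}\quad(\lambda\ge1).$$
For $s>-1/2$ we have $\int w\,d|\mu|<\infty$. Thus $\mathcal F$ maps bounded subsets of $C_b^\infty$ to bounded subsets. By dominated convergence it is continuous under local convergence.

With $Y$ given by (9) and (10), fmKdV and fsinhG are, respectively,
$$q_t=\frac{\sin\pi\epsilon}{\pi}\int_0^\infty\lambda^{2\epsilon-1}\left[\lambda^4Y-2\lambda^2q_x-2(q_{xxx}-6q^2q_x)\right]d\lambda,$$
$$q_t=-\frac{\sin\pi\epsilon}{\pi}\int_0^\infty\lambda^{2\epsilon-1}\,Y\,d\lambda.$$

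### 2.5 Agreement with the Completeness Relation

Let $q$ be a real Schwartz function. Then $\phi$ and $\psi$ can be taken to be the Jost solutions, with Wronskian $a(k)$, and there are no bound states. We use the following standard facts, in the notation of [2, 3], where bars are labels rather than complex conjugates. For real $k$,
$$\psi=a\bar\phi-\bar b\phi,\qquad \bar\phi(k)=\sigma_1\phi(-k),\qquad |a|\ge1,$$
and $\bar b$ decays rapidly. The function $Y=-(\phi_1\psi_1+\phi_2\psi_2)/a$ is holomorphic for $\operatorname{Im}k>0$, continuous up to the real line, and $O(1/|k|)$.

In this case the spectral definition of [2] is
$$\mathcal L^sq_x=\int_{\mathbb R}|2k|^{2s}\varrho(x,k)\,dk,\qquad \varrho=-\frac{\phi_1^2+\phi_2^2}{\pi a^2}\int_{\mathbb R}(\psi_1^2-\psi_2^2)\,q_y\,dy.$$
Equation (3) gives $(\psi_1^2-\psi_2^2)_x=-2ik(\psi_1^2+\psi_2^2)$ and $(\psi_1\psi_2)_x=q(\psi_1^2+\psi_2^2)$. The inner integral is therefore $2ik[\psi_1\psi_2]_{-\infty}^\infty=2ika\bar b$, and
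$$\varrho=-\frac{2ik}\pi\frac{\bar b}{a}(\phi_1^2+\phi_2^2)=-\frac{2ik}{\pi}\left(Y+\phi_1\bar\phi_1+\phi_2\bar\phi_2\right).$$
The sum $\phi_1\bar\phi_1+\phi_2\bar\phi_2$ is even in $k$ and drops out of the next integral. Closing the contour around $k=i\lambda/2$ yields
$$\int_{\mathbb R}\frac{\varrho(x,k)}{\lambda^2+4k^2}\,dk=\tfrac12Y(x,\lambda).$$

Since $\varrho$ decays rapidly, the integrand of (13) equals $2\int(-4k^2/\lambda^2)^n(\lambda^2+4k^2)^{-1}\varrho\,dk$. For $E>0$ the beta integral gives
$$2\int_0^\infty\frac{(-E/\lambda^2)^n}{\lambda^2+E}\,d\mu=-E^s.$$
By Fubini's theorem $\mathcal F[q]=-\mathcal L^sq_x$. So (13) extends the equations of [2].

## 3. The Cauchy Problem for Fractional Modified KdV and SinhG

Without decay, the usual conserved quantities are infinite. We control the solution instead by showing that it reflects high frequencies weakly. Throughout this section $s>-1/2$.

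### 3.1 Time Evolution

With $X,Y,Z$ evaluated at $\lambda$, put
$$B_\lambda(z)=zZ\sigma_3+\lambda X\sigma_1+zYJ,\qquad V_\lambda(z)=\frac{B_\lambda(z)}{\lambda^2-z^2}.$$
Using (8) and the commutators $[\sigma_3,\sigma_1]=2J$, $[\sigma_3,J]=2\sigma_1$, $[\sigma_1,J]=-2\sigma_3$, we find
$$\partial_xV_\lambda-[U(z),V_\lambda]=Y\sigma_1. \tag{14}$$

By (12), $B_\lambda\sim\sum_{j\ge0}B^{(j)}\lambda^{-2j}$ and $V_\lambda\sim\sum_{j\ge1}V^{(j)}\lambda^{-2j}$, where
$$B^{(j)}=zZ_j\sigma_3+X_j\sigma_1+zY_jJ,\qquad V^{(j)}=\sum_{i=0}^{j-1}z^{2(j-1-i)}B^{(i)}.$$
Each $V^{(j)}$ satisfies (14) with $Y_j$ in place of $Y$. The remainder $\rho_\lambda=B_\lambda-\sum_{i=0}^nB^{(i)}\lambda^{-2i}$ obeys $|\rho_\lambda(z)|\le A(1+|z|)w(|\lambda|)$, and
$$V_\lambda^\circ:=V_\lambda-\sum_{j=1}^nV^{(j)}\lambda^{-2j}=\frac{\rho_\lambda+\lambda^{-2n}V^{(n+1)}}{\lambda^2-z^2}. \tag{15}$$
Thus, for $\lambda$ in a sector as in Section 2.3,
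$$|V^\circ_\lambda(z)|\le A(1+|z|)^{2n+1}w(|\lambda|)\quad\text{if}\quad|\lambda^2-z^2|\ge c(1+|\lambda|^2). \tag{16}$$

Integrating (14), we see that (13) is the compatibility condition
$$U_t-V_x+[U,V]=0,\qquad V(z)=\int_0^\infty V^\circ_\lambda(z)\,d\mu(\lambda). \tag{17}$$
This gives the time part of the Lax pair, which is left implicit in [2]. The matrix $V$ is holomorphic for $z\notin\mathbb R$, is bounded in $x$, and satisfies $V(-z)=\sigma_1V(z)\sigma_1$. For imaginary $z$, its $\sigma_1$ coefficient is real and the other two are imaginary. Hence $\sigma_3V$ is anti-Hermitian there.

Given a solution $q$, define $S(x,t,z)$ by $S_t=VS$ and $S|_{t=0}=I$. By (17), the matrix $S_x-U(t)S+SU(0)$ solves the same equation in $t$ with zero data, so it vanishes. Thus $S$ carries solutions of (3) at time $0$ to solutions at time $t$. Since $S$ is bounded in $x$ and $\det S=1$, it carries Weyl solutions to Weyl solutions and preserves their Wronskian. We normalize $\phi$ and $\psi$ in this way.

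All of this remains true if $\mu$ is replaced by any real measure against which $w$ is absolutely integrable.

### 3.2 Approximating Flows

For $\Lambda\ge2$ let
$$\mu_\Lambda=\mu|_{[1/\Lambda,\Lambda]}+\sum_{i=1}^nh_i\,\delta_{i\Lambda},$$
where the point masses are chosen so that $\int\lambda^{-2j}d\mu_\Lambda=0$ for $1\le j\le n$. These conditions form a Vandermonde system. Since $2s+2-2j>0$, its solution satisfies $|h_i|\le C\Lambda^{2s+2}$. Since $s<n$, it follows that
$$\sup_\Lambda\int w\,d|\mu_\Lambda|<\infty,\qquad \lim_{\Lambda\to\infty}\int w\,d|\mu_\Lambda-\mu|=0. \tag{18}$$
With this measure the differential terms in (13) cancel, leaving
$$q_t=\int Y\,d\mu_\Lambda. \tag{19}$$

Because $\cosh\ge1$, subtracting two copies of (9) shows that $q\mapsto\theta_\pm$ is Lipschitz in the supremum norm, with constant $2/\lambda$. Differentiating (9) then shows that $q\mapsto Y$ is Lipschitz on bounded sets from $C_b^j$ to $C_b^{j+1}$, uniformly on the support of $\mu_\Lambda$.

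So (19) is an ordinary differential equation in each $C_b^j$. The bound $|Y|\le2\|q\|_0/\lambda$ excludes blowup of $\|q\|_0$. Induction on $j$ excludes blowup of the higher norms. Hence (19) has a global solution for every $q_0\in C_b^\infty$.

### 3.3 Direct Scattering

Let $q$ solve (19) on $|t|\le T$. The constants in this subsection and the next are independent of $\Lambda$ and $T$.

For $\operatorname{Re}z>0$ define the transmission coefficient
$$\mathcal T(x,t,z)=\frac{e_+e_-}{|\phi_1\psi_2-\phi_2\psi_1|^2}=1-\frac{\Delta^2}{|1-f_+f_-|^2}, \tag{20}$$
where $\Delta=|f_--\overline{f_+}|=|F(z)-F(-\bar z)|$. The Wronskian in (20) is independent of $x$ and $t$. Fix a large integer $\ell$, and take $z$ on the curve
$$z(r)=\delta+i\sqrt{r^2-\delta^2},\qquad\delta=r^{-\ell}.$$

At $t=0$ we apply (7) with $K=2\ell+1$ at the points $z$ and $-\bar z$, which are $2\delta$ apart. This gives $R_0\ge5$ and $C$, depending only on $\ell$ and a bound for finitely many derivatives of $q_0$, such that
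$$|f_\pm|\le\tfrac12,\qquad 1-\mathcal T\le C\delta^2\qquad(t=0,\ r\ge R_0). \tag{21}$$
By (4), it follows that at $t=0$
$$|\partial_x\log e_\pm|=\delta\,\frac{1+|f_\pm|^2}{1-|f_\pm|^2}\le2\delta. \tag{22}$$

We next propagate (21) in time. For $|\operatorname{Re}z|\le2$, $|\operatorname{Im}z|\ge3$, and real $\lambda$, we have $|\lambda^2-z^2|\ge\lambda^2+5$. By (16), (18), and Cauchy's estimate, there are $m$ and $p\ge1$, depending only on $s$, such that
$$2|\partial_zV|\le v_0:=CQ^pr^{2n+1},\qquad Q=1+\sup_{|t|\le T}\|q(\cdot,t)\|_m,$$
on the segment from $i\operatorname{Im}z(r)$ to $z(r)$.

Since $\sigma_3V$ is anti-Hermitian on the imaginary axis,
$$\partial_te_-=2\operatorname{Re}\,\phi^*\sigma_3\big[V(z)-V(i\operatorname{Im}z)\big]\phi.$$
The right side is at most $v_0\delta|\phi|^2$ in modulus, and the same computation applies to $e_+$. Comparison with (4) gives the transport inequality
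$$|\partial_te_\pm|\le v_0\,|\partial_xe_\pm|. \tag{23}$$

The function $e_-$ increases in $x$, and $e_+$ decreases. Differentiating along lines of slope $\pm v_0$ and then using (22), we obtain
$$e_\pm(x,t)\ge e_\pm(x\pm v_0|t|,0)\ge e^{-2\delta v_0T}e_\pm(x,0).$$
Therefore $\mathcal T(x,t)\ge e^{-4\delta v_0T}\mathcal T(x,0)$. With (20) and (21), this gives
$$\Delta^2\le4(1-\mathcal T)\le CH\,r^{2n+1-\ell},\qquad H=(1+T)Q^p, \tag{24}$$
for all $x$, all $|t|\le T$, and all $r\ge R_0$. Note that $m$ and $p$ do not depend on $\ell$.

### 3.4 Inverse Scattering

We now recover bounds on $q$ from (24). Fix $x$, $t$, and $j\ge1$, and take $\ell>2j+2n+1$ and $R'>R\ge R_0$. Apply Cauchy's theorem to $z^{j-1}F(z)$ on the two regions
$$R<|z|<R',\qquad \pm\operatorname{Re}z>|z|^{-\ell},$$
and add the results. The boundary has three parts.

- On the outer arcs, (7) with $K=2\ell+j+1$, applied to $q(\cdot,t)$, gives $F=\sum_{i\le j}c_iz^{-i}+O(|z|^{-j-1})$. The omitted part of the circle has length $O(R'^{-\ell})$. These arcs therefore contribute $2\pi ic_j$ in the limit $R'\to\infty$. No uniformity in $q$ is needed for this limit.
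- The inner arcs contribute at most $2\pi R^j$, because $|F|\le1$.
- The curves $z(r)$ and $-\overline{z(r)}=z(r)-2r^{-\ell}$ are traversed in opposite directions. Their integrands with respect to $dr$ differ by at most $Cr^{j-1}(\Delta+r^{-\ell})$. The same holds for their complex conjugates.

Hence
$$|c_j(x,t)|\le R^j+C\int_R^\infty r^{j-1}(\Delta+r^{-\ell})\,dr.$$
Choose $R=R_0H^{1/(\ell-2n-1)}$. Then (24) gives $\Delta\le C(R/r)^{(\ell-2n-1)/2}$, and so $|c_j|\le CR^j$.

Assign the weight $i+1$ to $\partial_x^iq$. By (6), $c_j$ is $(-1)^{j-1}\partial_x^{j-1}q$ plus a polynomial of weight $j$ in lower derivatives. Induction gives $|\partial_x^{j-1}q|\le CR^j$. As $\ell$ is arbitrarily large, for every $j$ and every $\gamma>0$ we have
$$\sup_{|t|\le T}\|q(\cdot,t)\|_j\le C\big[(1+T)Q^p\big]^\gamma. \tag{25}$$

Take $j=m$ and $\gamma=1/(2p)$. Since $Q$ is finite, it can be absorbed on the left, which gives $Q^p\le C(1+T)$. Substituting this in (25) proves (2) for the flows (19), uniformly in $\Lambda$.

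By (18), the time derivatives of these solutions are also uniformly bounded in each $C_b^j$. A subsequence therefore converges, with all $x$-derivatives, uniformly on compact subsets of $\mathbb R^2$. By (18) and the continuity of $\mathcal F$, the limit satisfies $q(t)=q_0+\int_0^t\mathcal F[q]\,dt'$. This proves global existence for (13), together with (2).

### 3.5 Uniqueness

Let $q$ and $\tilde q$ be solutions with the same data on a compact time interval. Constants may now depend on both. Fix $x$ and put
$$D(t,z)=\tilde S\,S^{-1},\qquad z\notin\mathbb R.$$
We show that $D=I$. The Weyl functions then agree at every time, and so do the potentials, since $q=\lim zf_-(z)$ as $z\to\infty$ along a ray in the right half plane.

For non-real $z$ with $\operatorname{Re}z>0$, the columns of $S\Psi(0)$ are multiples of those of $\Psi(t)$. The equation $S_t=VS$ gives
$$S\Psi(0)=\Psi(t)\operatorname{diag}\big(e^{\int_0^t\omega_-},e^{\int_0^t\omega_+}\big),\qquad\omega_-=(V\Psi)_{11},\quad\omega_+=(V\Psi)_{22}.$$
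Consequently
$$D=\tilde\Psi(t)\operatorname{diag}\big(e^{\int_0^t(\tilde\omega_--\omega_-)},e^{\int_0^t(\tilde\omega_+-\omega_+)}\big)\Psi(t)^{-1}. \tag{26}$$

*The branch cut cancels.* For $z$ in the first quadrant, rotate the path in (17) to $\arg\lambda=-\pi/4$. This is allowed by (11) and (16). It continues $V$ to $-\pi/8<\arg z\le\pi/2$, where $|\lambda^2-z^2|\ge c(|\lambda|^2+|z|^2)$. For the fourth quadrant, rotate to $\arg\lambda=\pi/4$.

The two continuations differ by the residue at $\lambda=z$. Since $B_z(z)=zG(z)$, their difference is $z^{2s+1}G(z)$ times a constant depending only on $s$. Now $G\Psi=\Psi\sigma_3$ has diagonal entries $1$ and $-1$, so the jumps of $\omega_\pm$ do not depend on the potential. By (26), $D$ is holomorphic across $(0,\infty)$. The symmetry $D(-z)=\sigma_1D(z)\sigma_1$ then makes $D$ holomorphic on $\mathbb C\setminus\{0\}$.

*Behavior at infinity.* On the rotated paths, (16) gives $|V|\le C|z|^{2n+1}$ for $|z|\ge1$. Thus $|D|\le\exp(C|z|^{2n+1})$ there.

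On a ray with $0<|\arg z|<\pi/2$, equation (15) gives
$$V=\Omega(z)V^{(n+1)}(z)+O(1/|z|),\qquad\Omega(z)=\int_0^\infty\frac{\lambda^{-2n}\,d\mu}{\lambda^2-z^2}=O(1).$$
Moreover,
$$V^{(n+1)}(z)=z^{2n}\big[B_z(z)-\rho_z(z)\big]=z^{2n+1}G(z)+O(1/|z|).$$
Hence $\omega_\pm=\mp z^{2n+1}\Omega(z)+O(1/|z|)$. The leading terms cancel in (26), so $D\to I$ on every ray off the axes. The Phragmén-Lindelöf theorem, applied in sectors of opening less than $\pi/(2n+1)$, shows that $D$ is bounded near infinity. Therefore $D(t,\infty)=I$.

*Behavior at the origin.* For $|\lambda|,|z|\le1$ on the rotated paths, (11) gives
$$|V_\lambda(z)|\le\frac{C}{|\lambda|(|\lambda|+|z|)}\le C|\lambda|^{\beta-2}|z|^{-\beta},\qquad0\le\beta\le1.$$
The remaining contributions to (17) are bounded. So $|V|\le C|z|^{-\beta}$ whenever $\beta\in[0,1]$ and $\beta>-2s$. If $s>0$ we take $\beta=0$. The singularity of $D$ at $0$ is then removable, and $D=I$ by Liouville's theorem.

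*The case $-1/2<s<0$.* Here $n=0$, and so far we only have $|D|\le\exp(C|z|^{-\beta})$ near $0$, for some $\beta<1$. We improve this on the real axis. The identity $Z+(X+Y)f_-(\lambda)=1$ gives $\omega_--z\Omega=\int g_\lambda\,d\mu$, where
$$g_\lambda(z)=(V_\lambda\Psi)_{11}-\frac z{\lambda^2-z^2}=\frac1{\lambda+z}\left[z(X+Y)\frac{f_-(z)-f_-(\lambda)}{\lambda-z}+Xf_-(z)\right].$$
This integral is holomorphic throughout $\operatorname{Re}z>0$.

For real $z,\lambda>0$, the Schwarz-Pick lemma gives
$$|f_-(z)-f_-(\lambda)|\le\frac{|\lambda-z|}{\lambda+z}\big(1-f_-(\lambda)^2+|f_-(z)-f_-(\lambda)|\big).$$
Rearranging,
$$\left|\frac{f_-(z)-f_-(\lambda)}{\lambda-z}\right|\le\frac{1-f_-(\lambda)^2}{2\min(\lambda,z)}.$$
Since $|X+Y|\le2/(1-|f_-(\lambda)|)$ and $|X|\le1$, we get $|g_\lambda(z)|\le3/\lambda$. For $\lambda\ge1$ and $z\le1/2$, the first expression for $g_\lambda$ gives $|g_\lambda|\le C\lambda^{-2}$. Thus $\omega_--z\Omega$ is bounded on $(0,1/2]$. The same argument, with $X-Y$ and $f_+$ in place of $X+Y$ and $f_-$, bounds $\omega_++z\Omega$.

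By (26), (11), and symmetry, $zD$ is bounded for small real $z$. Since $\beta<1$, the Phragmén-Lindelöf theorem in the two half discs shows that $zD$ is bounded near $0$. Hence
$$D=I+D_1(t)/z,\qquad D_1(0)=0,\qquad\sigma_1D_1=-D_1\sigma_1.$$

It remains to exclude the pole. Write $V=\alpha\sigma_1+W$, with $W$ in the span of $\sigma_3$ and $J$. The part of $D_t=\tilde VD-DV$ that anticommutes with $\sigma_1$ is
$$\partial_tD_1=z(\tilde W-W)+(\tilde\alpha+\alpha)\sigma_1D_1.$$
Let $z=iy\to0$. The first term is $O(|y|^{1-\beta})$. In the second,
$$|\alpha|=\left|\int\frac{\lambda X}{\lambda^2+y^2}\,d\mu\right|\le\int\frac{|X|}\lambda\,d|\mu|\le C,$$
and likewise for $\tilde\alpha$. Gronwall's inequality gives $|D_1|\le C|y|^{1-\beta}$ for all small $y$, so $D_1=0$. This completes the proof of uniqueness.

### 3.6 Dependence on the Data

Suppose a sequence of data converges locally. By (2) and the equation, the solutions are precompact for locally uniform convergence of all $x$-derivatives. Every limit solves (13) with the limiting data. By uniqueness, the whole sequence converges.

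Now take two sequences of data, bounded in $C_b^\infty$, whose difference tends to zero uniformly. Then the difference of the solutions tends to zero in each $\|\cdot\|_j$, uniformly for $|t|\le T$. If it did not, we could translate the points where this fails to $x=0$ and pass to a subsequence. The translated data would have a common local limit while their solutions would not, which is a contradiction.

The flow is therefore uniformly continuous on bounded sets, and it commutes with translations. So it preserves periods. It also preserves precompactness of the set of translates, which is Bohr almost periodicity. Constants are stationary, because $Y=0$ for them. Applying local continuity to $q_0(\cdot+y)$ as $y\to\pm\infty$ shows that limits at infinity are preserved.

Finally, for imaginary $z$ we have $(\partial_x-U(t))S=S(\partial_x-U(0))$, with $S$, $S^{-1}$, and $S_x$ bounded. This includes $z=0$, where $V_\lambda(0)=X\sigma_1/\lambda$ and (17) still converges. Invertibility of $\partial_x-U:H^1\to L^2$ is thus independent of $t$, and so is the spectrum. The main result is proved.

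## 4. The Traveling Wave Solutions

The defocusing equations have no solitons with decaying data. Without decay they have a three-parameter family of traveling waves. In this section we allow any non-integer $s>-1$.

### 4.1 Deriving the Squared Eigenfunctions

Let $u$ be a bounded nonconstant solution of $u''=2u^3-d_2u+d_1/2$. Its first integral is
$$(u')^2=u^4-d_2u^2+d_1u+d_0=\prod_{i=1}^4(u-u_i),\qquad \sum_iu_i=0.$$
Boundedness forces the roots to be real, $u_1\le u_2<u_3\le u_4$, with $u_2\le u\le u_3$. The profile is periodic if the roots are distinct. It is a soliton on a nonzero background if exactly one pair coincides, and a kink if both pairs do.

Substitution shows that
$$(\hat X,\hat Y,\hat Z)=\big(2\lambda u+d_1/\lambda,\ 2u',\ \lambda^2+d_2-2u^2\big)$$
is a bounded solution of the three differential equations in (8), with $q=u$.

Any traceless solution of $G_x=[U,G]$ is a constant matrix conjugated by $(\phi,\psi)$. The off-diagonal entries of that matrix contribute terms of size $|\phi|^2$ and $|\psi|^2$. By (4), these are unbounded at opposite ends of the line and vanish at the other ends. A bounded solution is therefore a multiple of $(X,Y,Z)$.

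The square of the multiple is
$$\hat X^2-\hat Y^2+\hat Z^2=(\lambda^2+d_2)^2-4d_0+\frac{d_1^2}{\lambda^2}=\lambda^{-2}\prod_{j=1}^3(\lambda^2+E_j),\qquad E_j=(u_j+u_4)^2.$$
The last step is the factorization of the resolvent cubic of the quartic. The multiple $\hat Z/Z$ is continuous in $\lambda$, never vanishes, and is positive for large $\lambda$. Hence
$$Y=\frac{2\lambda u'}{\sqrt{\prod_j(\lambda^2+E_j)}}=2u'\left\langle\frac{\lambda}{(\lambda^2+\mathcal E)^{3/2}}\right\rangle,\qquad\mathcal E=E_1\xi_1^2+E_2\xi_2^2+E_3\xi_3^2. \tag{27}$$
Here $\langle\cdot\rangle$ is the mean over $\xi$ in the unit sphere of $\mathbb R^3$. The second equality is the formula for the volume of an ellipsoid in polar coordinates.

### 4.2 The Wave Speed

Insert (27) in (13) and put $y=\mathcal E/\lambda^2$. The subtracted terms become the Taylor polynomial $T_{n-1}$ of $(1+y)^{-3/2}$, with $T_{-1}=0$. The Taylor remainder has one sign for $y>0$, so the integral and the mean may be exchanged.

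Integrating by parts $n$ times reduces the $y$ integral to a beta integral:
$$\int_0^\infty y^{-s-1}\left[(1+y)^{-3/2}-T_{n-1}(y)\right]dy=\frac{\Gamma(-s)\Gamma(s+\frac32)}{\Gamma(\frac32)}.$$
Using $\Gamma(-s)\sin(\pi s)/\pi=-1/\Gamma(s+1)$, we find $\mathcal F[u]=-vu'$. Therefore $q=u(x-vt)$ solves (13), with
$$\boxed{\,v=\frac{2\,\Gamma(s+\frac32)}{\sqrt\pi\,\Gamma(s+1)}\Big\langle\big(E_1\xi_1^2+E_2\xi_2^2+E_3\xi_3^2\big)^s\Big\rangle\,} \tag{28}$$
whenever the mean is finite. If the mean is infinite, the integral (13) diverges at every point where $u'\ne0$.

Two limits check the formula. As $s\to1$, it gives $v=(E_1+E_2+E_3)/2=d_2$, the classical value. For small oscillations about zero with wavenumber $k$, the $E_j$ tend to $0,k^2,k^2$, and $v\to|k|^{2s}$, the linear phase speed.

### 4.3 The Kink for fmKdV and fsinhG

For $u=\eta\tanh\eta x$ with $\eta>0$, the $E_j$ are $0,0,4\eta^2$. When $s>-1/2$ the mean in (28) is $(2\eta)^{2s}/(2s+1)$. Recalling the time reversal for fmKdV, we obtain the kinks $q=\eta\tanh\eta(x-vt)$ with
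$$v_{\rm fmKdV}=-\frac{\Gamma(\epsilon+\frac32)}{\sqrt\pi\,\Gamma(\epsilon+2)}(2\eta)^{2+2\epsilon},\qquad v_{\rm fsinhG}=\frac{\Gamma(\epsilon-\frac12)}{\sqrt\pi\,\Gamma(\epsilon)}(2\eta)^{2\epsilon-2}. \tag{29}$$
The first formula holds for $0<\epsilon<1$ and the second for $1/2<\epsilon<1$. The exponents are those found in [2] for focusing solitons, but the coefficients now depend on $\epsilon$.

For $-1<s\le-1/2$, which is fsinhG with $0<\epsilon\le1/2$, the mean is infinite. So (13) is undefined at $\tanh x\in C_b^\infty$.

A continuous extension of the flow cannot repair this. Consider the periodic profiles $u_\kappa=\kappa\operatorname{sn}(x;\kappa)$, for which the $E_j$ are $0,(1-\kappa)^2,(1+\kappa)^2$. For $0<\kappa<1$ their speeds $v_\kappa$ are finite. As $\kappa\to1$, the profiles converge locally to $\tanh x$, while $v_\kappa\to\infty$ by Fatou's lemma. At the times $1/v_\kappa\to0$ the solutions equal $u_\kappa(x-1)$, which converges to $\tanh(x-1)$.

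Thus, for $-1<s\le-1/2$, no flow on $C_b^\infty$ that contains these solutions is jointly continuous in time and data under local convergence. For $s>-1/2$, Section 3.6 shows that the flow has this continuity.

## 5. Conclusion

We extended the defocusing fmKdV equation, its hierarchy, and fsinhG with $1/2<\epsilon<1$ from decaying data to all of $C_b^\infty$. In this class the equations have explicit Lax pairs and unique global solutions, which depend continuously on the data and grow more slowly than any power of time. Periodic, almost periodic, and step-like data are all included. The traveling waves of the classical defocusing mKdV equation persist with the speed (28), and the divergence of the kink speed makes the threshold $\epsilon=1/2$ sharp.

Two cases are not covered. The focusing equations, including fractional sine-Gordon, have a scattering problem that is not self-adjoint and whose spectrum can meet the path of integration in (13). For fsinhG with $\epsilon\le1/2$, our counterexample does not rule out well-posedness on smaller classes of nondecaying data.
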